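\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\tw}{\mathtt{tw}}
\newcommand{\pw}{\mathtt{pw}}
\newcommand{\ut}{\mathtt{ut}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\CS}{\textsc{CS}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Tight Bounds for Core Stability in Hedonic Games\\ of Low Treewidth and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an Additively Separable Hedonic Game (ASHG), agents are the vertices of an edge-weighted graph, and an agent values a coalition by the total weight of her edges into it. \textsc{Core Stability} (\CS) asks for a partition of the agents that no group wishes to abandon. Hanaka, K\"ohler and Lampis solved \CS{} with parameter dependence $2^{2^{O(\Delta\tw)}}$, where $\Delta$ is the maximum degree and $\tw$ the treewidth. They also showed that dependence $2^{2^{o(\tw)}}$ would contradict the Exponential Time Hypothesis (ETH).

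We determine the optimal dependence on both parameters, up to an absolute constant factor in the \emph{first} exponent. It is
\[
2^{\Theta\left(b_\Delta^{\,\tw-1}/\sqrt{\tw}\right)},\qquad\text{where } b_\Delta=2^{\lfloor\Delta/2\rfloor}+(\Delta\bmod 2).
\]
The algorithm works for all $\Delta\ge3$ and $\tw\ge2$. The ETH lower bound comes from one reduction, which works for all $\Delta\ge5$ and all treewidths above an absolute constant.

We then consider weights of absolute value at most $W$. Once $W$ exceeds an absolute constant, the right dependence is $2^{\min\{2^\Delta,\Delta W\}^{\Theta(\tw)}}$. Our gadgets also show that \CS{} is $\Sigma_2^p$-complete for maximum degree $5$, improving the bound of $10$ due to Peters.
\end{abstract}

\section{Introduction}

\emph{Hedonic games} describe how selfish agents form teams when each agent cares only about who is in her own team. In \emph{Additively Separable Hedonic Games} (ASHGs) these preferences are given by a weighted graph, and the value of a team to an agent is the sum of the weights of her edges to its members. A partition into teams is \emph{core stable} if no group of agents would all be strictly better off in a new team of their own. We study symmetric preferences, that is, undirected graphs.

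Even in this setting a core stable partition need not exist~\cite{ABS}. Deciding whether one does is the problem \textsc{Core Stability} (\CS). It is $\Sigma_2^p$-complete~\cite{Woeginger}, and remains so for symmetric games of maximum degree $10$~\cite{Peters17}. Peters~\cite{Peters16} showed that \CS{} is fixed-parameter tractable in the treewidth $\tw$ plus the maximum degree $\Delta$. Hanaka, K\"ohler and Lampis~\cite{HKL} gave an explicit algorithm with dependence $2^{2^{O(\Delta\tw)}}$. They proved that, under the ETH, dependence $2^{2^{o(\pw)}}$ is impossible on graphs of degree at most $20$, where $\pw$ is the pathwidth. To our knowledge these are the best bounds so far. Similar double-exponential lower bounds are known for other problems~\cite{Foucaud,LM,MM}.

The two bounds of~\cite{HKL} agree in form when $\Delta$ is constant, but the lower bound says nothing about the role of $\Delta$. For instance, it is consistent with dependence $2^{2^{O(\Delta+\tw)}}$. Even for fixed $\Delta$, it does not identify the best $c$ for which dependence $2^{c^{\tw}}$ is possible.

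\paragraph*{Our results}
We settle both questions. Put
\[
b_\Delta=2^{\lfloor\Delta/2\rfloor}+(\Delta\bmod 2),\qquad F(\Delta,t)=\frac{b_\Delta^{\,t-1}}{\sqrt t}.
\]
Thus $b_5,b_6,b_7,b_8,b_9$ are $5,8,9,16,17$.

\begin{itemize}
\item \CS{} can be solved with dependence $2^{O(F(\Delta,t))}$ on graphs of degree at most $\Delta$ and treewidth at most $t$ (Theorem~\ref{thm:algo}).

\item For every $\Delta\ge5$ and every $t$ above an absolute constant $t_0$, such graphs can encode \textsc{3-SAT} instances with $\Omega(F(\Delta,t))$ clauses (Theorem~\ref{thm:lower}). Hence the ETH excludes dependence $2^{o(F(\Delta,t))}$, even if either parameter is fixed (Corollary~\ref{cor:eth}). So the product $\Delta\cdot\tw$ in the second exponent is necessary, and its optimal coefficient tends to $1/2$. For each fixed $\Delta\ge5$ the best base is exactly $b_\Delta$, and even the factor $1/\sqrt t$ is optimal.

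\item Our reduction uses weights $O(2^{\Delta/2})$, and weights exponential in $\Delta$ are unavoidable. If weights are bounded by $W\ge W_0$, for an absolute constant $W_0$, the optimal dependence is $2^{\min\{2^\Delta,\Delta W\}^{\Theta(t)}}$ (Theorem~\ref{thm:weights}).

\item \CS{} is $\Sigma_2^p$-complete for maximum degree $5$ and bounded weights (Corollary~\ref{cor:sigma}). Peters~\cite{Peters17} had suggested that his bound of $10$ could be lowered.
\end{itemize}
Our lower bounds do not cover $\Delta\le4$, $t<t_0$ or $W<W_0$. We have not optimized $t_0$ or $W_0$.

The function $F$ has a simple explanation. A vertex of a separator can pass one of $b_\Delta$ messages from one side to the other. These messages are essentially ordered, because a vertex never objects to a higher utility. The messages that $t$ vertices can deliver without ambiguity therefore form an antichain in a grid, and the largest antichain has size $\Theta(F)$.

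Several ideas come from earlier work. From~\cite{HKL} we take the plan of the lower bound: the partition chooses an assignment, and a blocking coalition, held together by heavy edges, exhibits a falsified clause. We also follow~\cite{HKL} in attaching small unstable games to control the partition. They use the game of Aziz, Brandt and Seedig~\cite{ABS}, whereas we need a sparser one. Antichains were used for double-exponential lower bounds by Foucaud et al.~\cite{Foucaud}. The interplay of degree, weights and treewidth was studied for stable cuts by Lampis~\cite{Lampis}. The observation that only the smaller half of a neighborhood needs to be remembered appears, for Nash equilibria in graphical games, in the work of Lampis and Lu~\cite{LL}.

\section{Preliminaries}

An ASHG is a graph $G=(V,E)$ with integer edge weights $w$, where non-edges have weight $0$. We write $\ut(X,u)=\sum_{v\in X}w(uv)$. For a partition $\PP$ into \emph{coalitions} we write $\ut_\PP(u)=\ut(\PP(u),u)$, where $\PP(u)$ is the coalition containing $u$. A non-empty set $X$ \emph{blocks} $\PP$ if $\ut(X,u)>\ut_\PP(u)$ for all $u\in X$. A partition that no set blocks is \emph{core stable}, or just \emph{stable}. Singletons may block, so all utilities in a stable partition are non-negative.

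We write $\PP|_U$ for the partition induced on $U$, and $|I|$ for the size of the input, with weights in binary. Bounds on weights refer to absolute values. Logarithms are in base $2$. Constants hidden in asymptotic notation are absolute unless we say otherwise.

\subsection{Graph parameters and Parameterized Complexity}

For treewidth, pathwidth and the ETH see~\cite{Cygan}. A tree decomposition of width at most $t$, if one exists, can be found in time $2^{O(t^3)}|I|^{O(1)}$~\cite{Bodlaender}.

A \emph{$(3,3)$-formula} is a CNF formula in which every clause has one to three literals, on distinct variables, and every variable occurs in one to three clauses. Under the ETH, satisfiability of $(3,3)$-formulas with $m$ clauses cannot be decided in time $2^{o(m)}$~\cite{IPZ,Tovey}.

We need one result from extremal combinatorics. Let $D(m,k)$ be the number of down-sets (equivalently, antichains) of the grid $[m]^k$ under the coordinatewise order.

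\begin{proposition}[Falgas-Ravry, R\"aty and Tomon {\cite[Section 2]{FRT}}]\label{prop:frt}
For all $m,k\ge2$ we have $\log D(m,k)=O(m^{k-1}/\sqrt k)$.
\end{proposition}

\section{An Optimal Algorithm}

\begin{theorem}\label{thm:algo}
For all $\Delta\ge3$ and $t\ge2$, \CS{} can be solved in time $2^{O(F(\Delta,t))}|I|^{O(1)}$ on graphs of maximum degree at most $\Delta$ and treewidth at most $t$.
\end{theorem}

We first outline the strategy. We summarize a partial partition by the offers that a partial blocking coalition can make to the separator. We show that $b_\Delta$ kinds of offer per vertex suffice, and that the summaries are down-sets, which Proposition~\ref{prop:frt} lets us count. The algorithm then keeps one partial partition per summary. Throughout this section $b=b_\Delta$ and $F=F(\Delta,t)$.

\subsection{Summarizing a partial solution}

Let $(A,S,B)$ be a partition of $V$ with $|S|\le t$ and no edge between $A$ and $B$. A \emph{partial solution} is a partition $\QQ$ of $A\cup S$. If $\PP$ is a partition of $V$ with $\PP|_S=\QQ|_S$, we obtain $\PP\oplus\QQ$ from $\PP|_{S\cup B}$ and $\QQ$ by merging coalitions that share a vertex.

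A set $Y\subseteq A\cup S$ is \emph{$\QQ$-feasible} if it meets $A$ and $\ut(Y,u)>\ut_\QQ(u)$ for all $u\in Y\cap A$. For $v\in S$ put $\alpha_v(Y)=\ut(Y\cap A,v)$.

Fix a \emph{target} $\theta$, which assigns to each $v\in S$ a non-negative subset sum $\theta_v$ of the weights at $v$. Let $L_v$ be the set of subset sums of the weights from $v$ to $A$. Let $R_v$ be the set of subset sums of the other weights at $v$. For $r\in R_v$ let
\[
\lambda_v(r)=\min\{\ell\in L_v:\ell+r>\theta_v\},
\]
when this minimum exists. The image $\Lambda_v$ of $\lambda_v$ has size at most $\min\{|L_v|,|R_v|\}\le2^{\lfloor\Delta/2\rfloor}$. We give $v$ the following \emph{tests}, which a set $Y$ may pass or fail:
\begin{itemize}
\item $\mathsf{absent}$: $v\notin Y$;
\item $\mathsf{offer}_\ell$, for each $\ell\in\Lambda_v$: $v\in Y$ and $\alpha_v(Y)\ge\ell$.
\end{itemize}

This is more than $b$ tests only if $\Delta$ is even and $|\Lambda_v|=2^{\Delta/2}$. We call such a vertex \emph{critical}. It has exactly $\Delta/2$ neighbors in $A$ and $\Delta/2$ outside $A$. On either side, distinct sets of neighbors have distinct sums, and $\lambda_v$ is a bijection from $R_v$ to $L_v$. Put $\ell_v^*=\lambda_v(0)$ and $r_v^*=\lambda_v^{-1}(0)$. Both exceed $\theta_v\ge0$. For a critical vertex we replace the two tests $\mathsf{offer}_0$ and $\mathsf{offer}_{\ell_v^*}$ by one:
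\begin{itemize}
\item $\mathsf{safe}$: either $v$ has no neighbor in $Y\cap A$, or $v\in Y$ and $\alpha_v(Y)>\theta_v$.
\end{itemize}
Now every vertex has at most $b$ tests.

The \emph{profile} of $\QQ$ is the set of tuples of tests, one test for each $v\in S$, that are passed simultaneously by some $\QQ$-feasible set. The \emph{$\theta$-signature} of $\QQ$ consists of $\QQ|_S$, the values $\ut_\QQ(v)$ for $v\in S$, and the profile.

\begin{lemma}\label{lem:exchange}
Let $\PP$ be stable, let $\theta_v=\ut_\PP(v)$ for $v\in S$, and let $\QQ=\PP|_{A\cup S}$. If $\QQ'$ has the same $\theta$-signature as $\QQ$, then $\PP'=\PP\oplus\QQ'$ is stable.
\end{lemma}

\begin{proof}
Vertices outside $A$ have the same utility in $\PP$ and $\PP'$. Suppose that $X'$ blocks $\PP'$. Then $X'$ meets $A$, since otherwise it would block $\PP$. So $Y'=X'\setminus B$ is $\QQ'$-feasible.

We choose a test for each $v\in S$. If $v\notin X'$, choose $\mathsf{absent}$. Otherwise put $\ell_v=\alpha_v(Y')$ and $r_v=\ut(X'\setminus A,v)$. We have $\ell_v+r_v>\theta_v$, so $\lambda_v(r_v)\le\ell_v$. Choose $\mathsf{offer}_{\lambda_v(r_v)}$ if this test exists. If it does not, then $v$ is critical and $r_v\in\{0,r_v^*\}$, and we choose $\mathsf{offer}_{\ell_v}$ if that test exists. In the remaining case $\ell_v\in\{0,\ell_v^*\}$, and we choose $\mathsf{safe}$.

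The set $Y'$ passes all the chosen tests. For $\mathsf{safe}$, note that $\ell_v=0$ means that $v$ has no neighbor in $Y'\cap A$. As the profiles are equal, some $\QQ$-feasible set $Y$ also passes them all.

Let $X_0=(Y\cap A)\cup(X'\setminus A)$. Obtain $X$ by deleting each vertex whose chosen test is $\mathsf{safe}$ and which has no neighbor in $X_0$. The deletion does not affect the utility of any remaining vertex, and $X\supseteq Y\cap A$ is non-empty. We check that $X$ blocks $\PP$.
\begin{itemize}
\item A vertex of $X\cap B$ has the same neighbors in $X$ as in $X'$.
\item A vertex of $X\cap A$ has the same neighbors in $X$ as in $Y$. Indeed, whichever test was chosen, a vertex of $S$ with a neighbor in $Y\cap A$ lies in $Y$ if and only if it lies in $X'$.
\item A vertex $v\in X\cap S$ has utility $\alpha_v(Y)+r_v$. If its test is $\mathsf{offer}_\ell$, this is at least $\ell+r_v>\theta_v$. If its test is $\mathsf{safe}$, each of the two summands is $0$ when $v$ has no neighbor in the corresponding part of $X_0$, and exceeds $\theta_v$ otherwise. Since $v$ was not deleted and $\theta_v\ge0$, the sum exceeds $\theta_v$.
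\end{itemize}
This contradicts the stability of $\PP$.
\end{proof}

\begin{lemma}\label{lem:count}
For a fixed target, the logarithm of the number of profiles is
\begin{enumerate}
\item[(a)] $O(F)$;
\item[(b)] at most $2^{t+k}$, if there are $k$ edges between $A$ and $S$;
\item[(c)] at most $(\Delta W)^t$, if all weights are bounded by $W\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\iota=1$ if $\Delta$ is odd and $\iota=2$ if it is even. Put $m=b-\iota$, so that $m\ge\max\{2,b/2\}$. The $\mathsf{offer}$ tests of a vertex are linearly ordered by implication. We can therefore arrange its tests as a chain of $m$ elements together with $\iota$ isolated elements. If necessary we declare the strongest offer isolated, or pad with tests that are never passed. Call this poset $\Pi$.

Every profile is a down-set of $\Pi^{|S|}$, and $\Pi^{|S|}$ has at most as many down-sets as $\Pi^t$. The poset $\Pi^t$ is a disjoint union of $\binom tk\iota^{t-k}$ copies of $[m]^k$, for $k=0,\dots,t$. So the logarithm of its number of down-sets is
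\[
\sum_{k=0}^t\binom tk\iota^{t-k}\log D(m,k).
\]
The terms with $k\le1$ contribute $O(t2^t\log b)$. This is $O(F)$, because $b^{t-1}\ge b\,3^{t-2}$. By Proposition~\ref{prop:frt}, the other terms contribute $O(b^t/m)\cdot\mathbb E[(K+1)^{-1/2}]$, where $K$ is binomial with parameters $t$ and $m/b\ge1/2$. Since $\mathbb E[1/(K+1)]\le2/t$, Jensen's inequality bounds this by $O(F)$.

(b) Whether $Y$ passes a test depends only on its intersection with $S\cup(N(S)\cap A)$. This set has at most $t+k$ vertices, and the profile is determined by the family of intersections that feasible sets have with it.

(c) Any $k$ weights have at most $kW+1$ subset sums. So each vertex has at most $\lfloor\Delta/2\rfloor W+2\le\Delta W$ tests.
\end{proof}

\subsection{The dynamic program}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We may assume that $G$ is connected. Compute a rooted tree decomposition of width at most $t$ in which no bag is contained in an adjacent bag. For a node $x$, let $S_x$ be the intersection of its bag with the bag of its parent, with $S_x=\emptyset$ at the root. Let $A_x$ consist of the other vertices in the bags of the subtree of $x$. Then $|S_x|\le t$ and $A_x\neq\emptyset$. Working upwards, we compute a family $\RR_x$ of partitions of $A_x\cup S_x$ with the following property.
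\begin{quote}
$(*)$ For every stable $\PP$ there is $\QQ\in\RR_x$ such that $\PP\oplus\QQ$ is defined and stable.
\end{quote}
A \emph{candidate} at $x$ is formed as follows. Choose a partition of the bag of $x$. For each child $y$, choose a member of $\RR_y$ that agrees with it on $S_y$. Then merge coalitions that share a vertex. For every target $\theta$ and every $\theta$-signature attained by a candidate, we put one such candidate in $\RR_x$.

To prove $(*)$, take a stable $\PP$ and apply $(*)$ to the children one after another. The sets $A_y$ are pairwise disjoint and avoid the bag of $x$, so later replacements do not disturb earlier ones. We obtain a stable partition that agrees with $\PP$ outside $A_x$ and induces a candidate on $A_x\cup S_x$. Lemma~\ref{lem:exchange} lets us replace this candidate by a member of $\RR_x$.

At the root, the feasible sets are exactly the blocking sets. So we accept if and only if some member of the root family has an empty profile.

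\emph{Number of candidates.} There are at most $2^{\Delta t}$ targets. Hence $\log|\RR_y|$ exceeds the bounds of Lemma~\ref{lem:count} by at most $2\Delta t+t\log t$. Let $k_y$ be the number of edges between $A_y$ and $S_y$. Connectivity gives $k_y\ge1$, and $\sum_yk_y\le\Delta(t+1)$, where the sum is over the children of $x$. So $x$ has at most $\Delta(t+1)$ children, and fewer than $90$ of them have $k_y>\Delta(t+1)/90$. For these few we use Lemma~\ref{lem:count}(a).

For the other children we use Lemma~\ref{lem:count}(b). From $2^\Delta\le b^3$, $t+1\le3(t-1)$ and $2\le b^{2/3}$ we get
\[
2^{t+k_y}\le2b^{2(t-1)/3}\,b^{(t-1)/10}\le2b^{0.77(t-1)}.
\]
As $b^{t-1}\ge2^{\Delta/3}3^{t-2}$, any fixed polynomial in $\Delta$ and $t$, multiplied by $b^{0.77(t-1)}$, is $O(F)$. Thus there are $2^{O(F)}$ candidates at $x$.

\emph{Computing a profile.} It suffices to decide, for each $u\in A_x$ and each prescribed intersection with $S_x\cup(N(S_x)\cap A_x)$, whether some feasible set contains $u$ and has that intersection. This is a Boolean constraint satisfaction problem with one constraint on the closed neighborhood of each vertex of $A_x$. Replacing every bag by its closed neighborhood gives a decomposition of its primal graph of width $O(\Delta t)$. A profile can thus be computed in time $2^{O(\Delta t)}|I|^{O(1)}$. Since $\Delta t+t^3=O(F)$, the theorem follows.
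\end{proof}

\section{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
There are absolute constants $\varepsilon>0$ and $t_0$ with the following property. Given $\Delta\ge5$, $t\ge t_0$ and a $(3,3)$-formula $\phi$ with at most $\varepsilon F(\Delta,t)$ clauses, one can construct in time $F(\Delta,t)^{O(1)}$ an ASHG that has a stable partition if and only if $\phi$ is satisfiable. The game has maximum degree at most $\Delta$, treewidth at most $t$, pathwidth at most $t+t_0$, and weights $O(b_\Delta)$.
\end{theorem}

\begin{corollary}\label{cor:eth}
Unless the ETH fails, \CS{} cannot be solved in time $2^{o(F(\Delta,t))}|I|^{O(1)}$ on graphs of degree at most $\Delta$ and treewidth at most $t$. This holds for each fixed $t\ge t_0$. It also holds for each fixed $\Delta\ge5$, in which case the weights can be bounded by a constant and treewidth can be replaced by pathwidth.
\end{corollary}

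\begin{proof}
Fix one parameter. Given a formula with $m$ clauses, choose the least admissible value of the other for which $\varepsilon F(\Delta,t)\ge m$. Increasing the free parameter by one multiplies $F$ by at most a constant depending on the fixed one, so $F(\Delta,t)=O(m)$. The supposed algorithm would then decide the formula in time $2^{o(m)}$. For pathwidth, note that $F(\Delta,t+t_0)=O(F(\Delta,t))$ when $\Delta$ is fixed.
\end{proof}

The proof of Theorem~\ref{thm:lower} has three parts. A small gadget lets us force two vertices into the same coalition. Using it, we translate systems of Boolean constraints into games while controlling degree and width. Finally, we encode $\phi$ as such a system.

\subsection{An Auxiliary Gadget}

An \emph{annotated game} is an ASHG together with a set of vertex pairs, called \emph{ties}, and a set of \emph{passive} vertices. A \emph{solution} is a partition that keeps every tied pair together and is not blocked by any set of non-passive vertices.

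We remove the annotations as follows. For each tie $\{u,u'\}$ add new vertices $h,v_1,\dots,v_5$ and the edges
\[
\begin{array}{c|cccccccc}
\text{edge}&v_1v_2&v_2v_3&v_3v_4&v_4v_5&v_5v_1&hv_1&hu&hu'\\\hline
\text{weight}&6&5&4&3&2&5&3&3
\end{array}
\]
Give weight $-14$ to $hv_2$ and to the five diagonals of the cycle $v_1\dots v_5$. We call the endpoints of these six edges \emph{enemies}. Then attach a leaf to each passive vertex, with a weight one larger than the sum of the absolute weights at that vertex. All new vertices have degree at most $5$.

\begin{lemma}\label{lem:tie}
The resulting ASHG has a stable partition if and only if the annotated game has a solution.
\end{lemma}

\begin{proof}
A vertex $v_i$ has negative utility in any set containing one of its enemies.

Let $\PP^+$ be stable, and consider one gadget. Enemies are in different coalitions. Suppose that $v_1$ and $v_2$ are apart. Then $v_2$ is with $v_3$, or else $\{v_2,v_3\}$ blocks. So $v_4$ is not with $v_3$, and it must be with $v_5$, or else $\{v_4,v_5\}$ blocks. But now $v_1$ and $v_2$ both have utility at most $5$, and $\{v_1,v_2\}$ blocks.

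Hence $v_1$ is with $v_2$. It follows that $v_3$ is not with $v_2$, and so is with $v_4$. Therefore $v_1$ has utility $6$, $v_5$ has utility $0$, and $h$ is not with $v_1$. The set $\{h,v_1,v_5\}$ offers these vertices $5$, $7$ and $2$ respectively. As it does not block, $h$ is with both $u$ and $u'$, and has utility $6$.

So the partition $\PP$ induced on the original vertices respects the ties. Suppose that a set $X$ of non-passive vertices blocks $\PP$. Add to $X$ the vertices $h,v_1,v_5$ of every tie that meets $X$. Each vertex of $X$ keeps all its edges to gadgets, and each added $h$ receives at least $8$. The enlarged set therefore blocks $\PP^+$, a contradiction.

Conversely, let $\PP$ be a solution. Put each leaf with its neighbor and each $h$ with its tied pair, and add the coalitions $\{v_1,v_2\}$, $\{v_3,v_4\}$, $\{v_5\}$. Suppose that $X^+$ blocks the result. It contains no added leaf, as these have maximum utility, and hence no passive vertex. It contains no other original vertex either. These vertices already benefit from all their edges to gadgets, so those in $X^+$ would block $\PP$.

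Now $h$ can receive at most $5$, so $h\notin X^+$. Each of $v_2,v_4$ can improve only with both its neighbors on the cycle, and these are enemies of each other. This excludes $v_2$ and $v_4$, then $v_1$ and $v_3$, and finally $v_5$. So $X^+$ is empty, a contradiction.
\end{proof}

\subsection{From constraints to games}

Fix a sufficiently large absolute constant $r$. A \emph{system} has Boolean variables, each \emph{outer} or \emph{inner}, and each occurring in at most $r$ constraints. There are three kinds of constraint.
\begin{itemize}
\item A \emph{small} constraint is an arbitrary relation on between $1$ and $r$ variables.
\item A \emph{linear} constraint has the form $\sum_ia_ix_i\ge0$, with inner variables and integer coefficients, possibly zero. Between $1$ and $r$ of its variables are \emph{marked}.
\item A \emph{comparator} has distinct inner variables $x_1,\dots,x_p,y_1,\dots,y_q,e$ and positive integer coefficients $a_i,c_j$. It holds if all $x_i$ are $0$, or if
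\[
\sum_ia_ix_i>\sum_jc_jy_j\quad\text{and}\quad y_1\le e.
\]
\end{itemize}
The system is \emph{positive} if some assignment to the outer variables cannot be extended to satisfy all constraints.

Let $\Gamma$ be the incidence graph of variables and constraints, with one change: the variable $e$ of a comparator is joined to $y_1$ instead of to the comparator. Obtain $\Gamma_0$ by deleting the comparators, these edges $y_1e$, and the edges between linear constraints and their unmarked variables. We require that $\Gamma_0$ be connected.

Let $U\ge1$ bound each coefficient of a comparator and each sum $\sum_i|a_i|$ of a linear constraint.

\begin{lemma}\label{lem:compile}
Given a system, one can construct in polynomial time an ASHG with weights $O(U)$ that has a stable partition if and only if the system is positive. Each vertex of the game is assigned a \emph{site} in $V(\Gamma)$ so that:
\begin{enumerate}
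\item[(i)] adjacent vertices have equal or adjacent sites;
\item[(ii)] each comparator or linear constraint is the site of one vertex, and every other node is the site of $O(1)$ vertices;
\item[(iii)] the vertex of a comparator has degree $p+q$, the vertex of a linear constraint with $k$ variables, $k'$ of them marked, has degree at most $k+2k'+1$, and all other vertices have degree at most $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build an annotated game and apply Lemma~\ref{lem:tie}. Most vertices belong to \emph{clusters}, which a blocking coalition will have to contain entirely or not at all. Every cluster vertex $u$ has an integer \emph{offset} $\tau(u)$. We first create the \emph{light} edges, which carry the logic.

A \emph{pin} of a cluster is a new vertex of it that has one light edge, of some weight $c$, and offset $-|c|-1$. To give a cluster $K$ the \emph{rule} $\sum_ic_iK_i>\tau$, we add to $K$ a vertex of offset $\tau$ and join it, with weight $c_i$, to a new pin of each cluster $K_i$. In such inequalities, a cluster or vertex stands for the indicator that it is included in the blocking coalition.

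\emph{Light edges.} Create a cluster $\top$, and two clusters $[x],[\bar x]$ for each variable $x$.
\begin{enumerate}
\item Write each small constraint as a conjunction of at most $2^r$ non-empty clauses. For a clause $\ell_1\vee\dots\vee\ell_k$, let $K_1=\top$ and create clusters $K_2,\dots,K_k$. Give $K_i$ the rule $[\ell_i]+K_{i+1}>0$ for $i<k$, and give $K_k$ the rule $[\ell_k]>0$.
\item Give every cluster created so far, other than $\top$, the rule $\top>0$. Give each $[x]$ the rule $-[\bar x]>-1$.
\item For each linear constraint, give $\top$ the rule $\sum_ia_i[x_i]>-1$. We call the vertex of this rule a \emph{linear vertex}.
\item For each outer variable $z$, create a passive \emph{switch} $s_z$, in no cluster. Join it with weight $-1$ to a new vertex of $[z]$ of offset $0$, and with weight $1$ to a new vertex of $[\bar z]$ of offset $-1$.
\item For each comparator, create a vertex $v$, in no cluster, and a \emph{guard} $g$, which is a cluster by itself and has offset $0$. Join $v$ with weight $a_i$ to a new vertex of $[x_i]$ of offset $0$, for each $i$. Join $v$ with weight $-c_1$ to $g$, and with weight $-c_j$ to a pin of $[y_j]$, for each $j\ge2$. Join $g$ with weight $c_1$ to a new vertex of $[y_1]$ of offset $0$, and with weight $1$ to a pin of $[e]$.
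\end{enumerate}

The vertices of $[x]$ and $[\bar x]$, and the switch $s_x$ if there is one, have site $x$. A guard has site $y_1$. A pin of $\top$ has the site of its neighbor. Every other vertex has as its site the constraint for which it was created.

\emph{Heavy edges.} We use the following operation to \emph{wire} a set $T$ of vertices that contains all linear vertices and no comparator vertex. At each variable or small constraint, create a path with one new vertex for each member of $T$ at that site and one for each incident edge of $\Gamma_0$. Join each of these members of $T$ to its path vertex. For each edge of $\Gamma_0$, join the two corresponding path vertices, using the linear vertex itself when an endpoint is a linear constraint.

The result is connected because $\Gamma_0$ is. The new vertices have degree at most $3$. A linear vertex gains $k'$ edges, and every other member of $T$ gains one.

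Wire $\top$ with \emph{heavy} edges. Each other cluster, apart from the guards, lies at a single site. Connect it there by a heavy path with one new vertex joined heavily to each of its members. The new vertices belong to the respective clusters and have offset $-1$. Every heavy edge has weight $M=O(U)$, chosen to exceed, for each cluster vertex $u$, the sum of $|\tau(u)|$ and the absolute light weights at $u$. At this point all vertices, except linear and comparator vertices, have degree at most $3$.

\emph{Anchors and ties.} Give each cluster vertex $u$ a passive pendant neighbor, its \emph{anchor}. The anchor has the site of $u$, or of a marked variable if $u$ is linear. Let $C$ consist of all cluster vertices and anchors. Choose the weight of the anchor edge so that
\[
\ut(C,u)=M\eta(u)+\tau(u),
\]
where $\eta(u)$ is the number of heavy edges at $u$. This weight is $O(U)$.

Finally, wire $C$ using ties in place of edges. The new path vertices are passive and are added to $C$. When applying Lemma~\ref{lem:tie}, place each gadget at the site of an endpoint of its tie that is not a linear vertex, and each leaf at the site of its neighbor. Properties (i)--(iii) and the weight bound now follow from the construction. In particular, a non-linear cluster vertex has at most three light or heavy edges, one anchor and one tie.

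\emph{Correctness.} In a partition that respects the ties, $C$ lies inside one coalition $C^+$. If a comparator vertex is in $C^+$, then its guard has utility $-c_1$ and blocks alone. So we need only consider partitions in which every comparator vertex is outside $C^+$, and thus has utility $0$. Such a partition defines an outer assignment $\zeta$, with $\zeta(z)=1$ if and only if $s_z\in C^+$. Every $\zeta$ arises in this way.

Let $X$ be a set of non-passive vertices and $u\in X$ a cluster vertex. By the choice of $M$, the vertex $u$ improves in $X$ exactly when two conditions hold. First, all its heavy neighbors are in $X$. Second, its light weight into $X$ exceeds $\tau(u)$ plus the weight of its edge to a switch in $C^+$, if it has one. Pins and path vertices always satisfy the second condition. Hence $X$ blocks if and only if it is a non-empty union of clusters and comparator vertices such that:
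\begin{itemize}
\item the rules of all included clusters hold;
\item each included cluster of an outer literal is true under $\zeta$;
\item for each comparator, $[x_i]\le v$ for all $i$, $[y_1]\le g$, and
\[
v=1\ \Rightarrow\ \sum_ia_i[x_i]>c_1g+\sum_{j\ge2}c_j[y_j],
\qquad
g=1\ \Rightarrow\ c_1[y_1]+[e]>c_1v.
\]
\end{itemize}

Suppose that $X$ blocks. An included guard or comparator vertex forces a literal cluster to be included, and every remaining cluster forces $\top$. So $\top\subseteq X$. Give each inner variable $x$ the value $[x]$. Every included literal cluster is then true, so all small constraints hold, and the rules of $\top$ give the linear constraints. If some $x_i$ of a comparator is $1$, then $v=1$, and $g\ge y_1$ gives $\sum a_ix_i>\sum c_jy_j$. If also $y_1=1$, then $g=1$, which forces $e=1$. Thus $\zeta$ extends to a satisfying assignment.

Conversely, take a satisfying extension of $\zeta$. Include $\top$ and the clusters of all true literals. For each clause include $K_2,\dots,K_i$, where $\ell_i$ is its first true literal. For each comparator include $v$ if some $x_i$ is $1$, and $g$ if $y_1=1$. All the conditions above hold, so this set blocks.

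The annotated game therefore has a solution if and only if some $\zeta$ has no satisfying extension.
\end{proof}

\begin{corollary}\label{cor:sigma}
\CS{} is $\Sigma_2^p$-complete on graphs of maximum degree $5$ with weights bounded by a constant.
\end{corollary}

\begin{proof}
Membership is immediate. Deciding $\exists z\,\forall x\,\neg\psi(z,x)$ for a 3-CNF formula $\psi$ is $\Sigma_2^p$-hard~\cite{Stockmeyer}. Replace the occurrences of each variable by inner copies, connected to the original by a chain of equalities. Add a chain of trivially true binary constraints to make the incidence graph connected. All constraints are small, so Lemma~\ref{lem:compile} gives the result.
\end{proof}

\subsection{The reduction}

We begin with an overview. We turn $\phi$ into a digraph in which a falsified clause is a source-to-sink path. The nodes of the digraph are vectors with a common coordinate sum. A satisfying assignment of our system moves such a vector along parallel \emph{tracks}, one per coordinate, changing one coordinate at a time. The constraints that pass a digit along a track can only enforce an inequality, but conservation of the sum makes all these inequalities tight.

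The tracks must also agree on which arc is being followed. An extra track for this purpose would cost a factor $b_\Delta$ in $F$. We therefore put this information into the low-order terms of the inequalities on the first two tracks.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\phi$ have variables $z_1,\dots,z_n$ and $m$ clauses. Put $b=b_\Delta$ and $d=\max\{0,\lfloor(\Delta-37)/2\rfloor\}$, so that $2^d=\Theta(b)$. We use $\kappa$ tracks, where $\kappa=t$ if $d>0$, and $\kappa=t-c$ if $d=0$. The absolute constant $c$ is fixed at the end of the proof. Note that $b$ is bounded by an absolute constant when $d=0$.

\paragraph*{Addresses}
The digits of tracks $1$ and $2$ are $0,\dots,2^d-1$, and those of the other tracks are $0,\dots,b-1$. There are $\Omega(b^t)$ vectors with one digit per track. By Chebyshev's inequality, at least three quarters of them have a coordinate sum within $2b\sqrt t$ of the mean. So $\Omega(F(\Delta,t))$ of them share the same sum. We find these by enumeration and call them \emph{addresses}. For small enough $\varepsilon$ there are at least $2m+2$ addresses.

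Choose distinct addresses $\mathbf s$ and $\mathbf s'$. For each clause create a directed path from $\mathbf s$ to $\mathbf s'$ with one arc per literal, in increasing order of the variables. The inner nodes of the path are addresses used nowhere else, and each arc is labeled by its literal. The at most three arcs labeled by $z_i$ or $\bar z_i$ are the \emph{arcs of round $i$}. We number them from $1$.

\paragraph*{Steps}
A \emph{sweep} is a sequence of \emph{steps} on the tracks
\[
1,2,3,\ \ 1,2,4,\ \ \dots,\ \ 1,2,\kappa.
\]
A \emph{round} consists of $\kappa$ sweeps. We use rounds $0,1,\dots,n+1$. The first and last have no arcs, and the last ends with one extra step on track $1$. Number all steps consecutively from $1$.

For each arc $\mu=(\mathbf a,\mathbf a')$, order the tracks so that all partial sums of the differences $\mathbf a'_j-\mathbf a_j$ lie in $[-b,b]$. This is possible because the differences add up to zero, so a non-zero partial sum can always be followed by a difference of the opposite sign. The arc \emph{acts} on the $i$th track of this order at the first step on that track in the $i$th sweep of its round. For a step $k$ of that round, let $f_k(\mu)$ be the sum of the differences on which $\mu$ has acted up to and including step $k$. Put $f_k(0)=0$. Then $|f_k|\le b$, and $f_k$ vanishes at the last step of a round.

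The outer variables of the system are $z_1,\dots,z_n$. Each step $k$ has a \emph{mode} $\mu_k\in\{0,1,2,3\}$ and two digits $\inp_k,\out_k$ of its track. These will be encoded by inner variables. We require:
\begin{enumerate}
\item[(S1)] The mode $\mu_k$ is $0$ or an arc of the current round. If $k$ is the first step of its round and $\mu_k\ne0$, then the label of $\mu_k$ is false.
\item[(S2)] If $\mu_k=(\mathbf a,\mathbf a')$ acts at step $k$, on track $j$, then $\inp_k=\mathbf a_j$ and $\out_k=\mathbf a'_j$. Otherwise $\out_k=\inp_k$.
\item[(S3)] The first step on track $j$ has input $\mathbf s_j$, and the last has output $\mathbf s'_j$.
\end{enumerate}

\paragraph*{Links}
If steps $l$ and $l+1$ are in the same round, put
\[
E_l=4^{\,l\bmod3}(\mu_l-\mu_{l+1}),\qquad \Phi_l=f_l(\mu_l)-f_l(\mu_{l+1}).
\]
Otherwise put $E_l=\Phi_l=0$. For any two consecutive steps $k<k'$ on the same track we add a constraint, the \emph{link} $(k,k')$:
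\begin{align*}
64(\out_k-\inp_{k'})+\textstyle\sum_{l=k}^{k'-1}(E_l-64\Phi_l)&\ge0&&\text{on track }1,\\
64(\out_k-\inp_{k'})-\textstyle\sum_{l=k}^{k'-1}E_l&\ge0&&\text{on track }2,\\
64(\out_k-\inp_{k'})&\ge0&&\text{on the other tracks}.
\end{align*}
On tracks $1$ and $2$ we always have $k'=k+3$.

\begin{claim}\label{cl:walk}
For an assignment $\zeta$ to $z_1,\dots,z_n$, conditions (S1)--(S3) and all links can be satisfied if and only if $\zeta$ falsifies a clause of $\phi$.
\end{claim}

\begin{proof}
Suppose that $\zeta$ falsifies a clause. In each round that has an arc of the path of this clause, use that arc as the mode of every step. In all other rounds use mode $0$. Start with the digits of $\mathbf s$ and pass each output unchanged to the next step on its track. All conditions hold, and every link holds with equality.

Conversely, suppose that all conditions and links hold. By (S2),
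\[
\out_k-\inp_k=f_k(\mu_k)-f_{k-1}(\mu_k),
\]
where $f_{k-1}$ is read as $0$ at the first step of a round. Summing over all steps gives $\sum_k(\out_k-\inp_k)=\sum_l\Phi_l$. By (S3), and because $\mathbf s$ and $\mathbf s'$ have the same sum,
\[
\sum_{\text{links }(k,k')}(\out_k-\inp_{k'})=\sum_k(\out_k-\inp_k)=\sum_l\Phi_l.
\]
Each index $l$ in rounds $1,\dots,n$ occurs in the sum of exactly one link on track $1$ and exactly one on track $2$. For all other $l$ we have $E_l=\Phi_l=0$. The left-hand sides of all links therefore add up to zero, so every link holds with equality.

On track $2$ this makes $E_k+E_{k+1}+E_{k+2}$ a multiple of $64$. This sum has the form $\delta_0+4\delta_1+16\delta_2$ with $|\delta_i|\le3$, so it is zero. Reducing modulo $4$ and then modulo $16$ shows that every $\delta_i$ is zero. Hence the mode is constant within each round, all $\Phi_l$ vanish, and $\out_k=\inp_{k'}$ for every link.

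A round of mode $0$ thus leaves the vector of digits unchanged. A round of mode $(\mathbf a,\mathbf a')$ receives $\mathbf a$ and returns $\mathbf a'$, and its label is false. We obtain a walk from $\mathbf s$ to $\mathbf s'$ all of whose labels are false. Every such walk is the path of a clause.
\end{proof}

\paragraph*{Boolean encoding}
Encode a mode by three bits, at most one of which is $1$. Any function of the mode that vanishes at $0$ is then a linear form in these bits. On tracks $1$ and $2$, write digits in binary with $d$ bits. Each link on these tracks is a linear constraint on $2d$ digit bits and $12$ mode bits, and we mark the mode bits. Its absolute coefficients add up to $O(b)$. If $d>0$, its vertex in Lemma~\ref{lem:compile} has degree at most $2d+37\le\Delta$. If $d=0$, we treat the link as a small constraint instead.

On the other tracks put $p=\lceil\Delta/2\rceil$ and $q=\lfloor\Delta/2\rfloor$. We write numbers in binary, least significant bit first.
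\begin{itemize}
\item An output digit $\delta$ is encoded by the bits $x_1,\dots,x_p$ of $(\delta+1)\bmod b$.
\item An input digit $\delta\le b-2$ is encoded by the bits $y_1,\dots,y_q$ of $\delta$, together with $e=1$.
\item The input digit $b-1$ is encoded by the bits $y_1,\dots,y_q$ of the number $1$, together with $e=0$.
\end{itemize}
These codes fit, since $b-1<2^p$ and $b-2<2^q$. The link $(k,k')$ is the comparator on the output code of $k$ and the input code of $k'$, with $a_i=c_i=2^{i-1}$. If $\out_k=b-1$, the comparator always holds. Otherwise it holds exactly when $\inp_{k'}\le b-2$ and $\out_k+1>\inp_{k'}$. In both cases it expresses $\out_k\ge\inp_{k'}$. Its vertex has degree $p+q=\Delta$.

It remains to express (S1)--(S3), and the validity of the codes, by small constraints. For step $k$, read the following bits in order: $z_i$ if $k$ is the first step of round $i\in[n]$; the mode bits; the bit $e$, if present; and the interleaved input and output bits. We only have to compare the digit codes with $O(1)$ fixed strings and check an equality or an increment by one. An automaton with $O(1)$ states can do this, if its transitions may depend on the position.

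Introduce $O(1)$ inner variables for the state at each position. Add a small constraint for each transition, for the initial state and for acceptance. These constraints and their variables form the \emph{block} of step $k$. Distinct blocks are disjoint. Each block is connected in $\Gamma_0$ and has constant pathwidth in $\Gamma$, including its one possible edge $y_1e$. The links of track $1$ connect all blocks in $\Gamma_0$, and each variable occurs in $O(1)$ constraints.

We have thus built a system with $U=O(b)$. By Claim~\ref{cl:walk}, it is positive if and only if $\phi$ is satisfiable. Lemma~\ref{lem:compile} turns it into a game of maximum degree at most $\Delta$ with weights $O(b)$. The whole construction takes time $F(\Delta,t)^{O(1)}$.

\paragraph*{Width}
Let $\beta_k$ be the set of links $(k_1,k_2)$ with $k_1\le k\le k_2$. It contains at most two links on the track of step $k$, and at most one on each other track. So $|\beta_k|\le\kappa+1$. Arrange the bags $\beta_k$ in a path.

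Outside itself, the block of step $k$ is adjacent only to links of $\beta_k$ on tracks $1$, $2$ and its own track. There are at most four of these. Add them to every bag of a constant-width path decomposition of the block, and attach that decomposition to $\beta_k$. This is a tree decomposition of $\Gamma$.

Now replace every node of $\Gamma$ by the vertices having it as their site. By Lemma~\ref{lem:compile}(i), we obtain a tree decomposition of the game. By Lemma~\ref{lem:compile}(ii), the bags of the blocks have size at most an absolute constant $c'$. If $d>0$, every link is the site of one vertex, so the bags $\beta_k$ still have size at most $\kappa+1=t+1$. If $d=0$, each $\beta_k$ contains at most three small constraints, so it grows by at most an absolute constant. We take this constant as $c$, and the size is again at most $t+1$.

With $t_0=\max\{c',c+3\}$, the treewidth is at most $t$ for all $t\ge t_0$. Adding $\beta_k$ to all bags of block $k$ and concatenating gives a path decomposition of width at most $t+t_0$.
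\end{proof}

\section{Bounded Weights}

When weights are small, a vertex can distinguish fewer offers. The preceding arguments also determine the complexity in this case, up to a constant factor in the second exponent.

\begin{theorem}\label{thm:weights}
Put $\gamma=\min\{2^\Delta,\Delta W\}$, and consider games of degree at most $\Delta$, treewidth at most $t$ and weights bounded by $W$.
\begin{enumerate}
\item[(a)] For $\Delta\ge3$, $t\ge2$ and $W\ge1$, \CS{} can be solved on these games in time $2^{\gamma^{O(t)}}|I|^{O(1)}$.
\item[(b)] There are absolute constants $\varepsilon>0$, $t_0$ and $W_0$ such that, for all $\Delta\ge5$, $t\ge t_0$ and $W\ge W_0$, satisfiability of $(3,3)$-formulas with at most $\gamma^{\varepsilon t}$ clauses reduces in time $\gamma^{O(t)}$ to \CS{} on these games.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\gamma=2^\Delta$, apply Theorem~\ref{thm:algo}. Otherwise run the same algorithm, and use Lemma~\ref{lem:count}(c) for each of the at most $\Delta(t+1)$ children of a node.

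(b) Let $W_0$ be an integer such that the weights in Lemma~\ref{lem:compile} are at most $W_0U$. Repeat the reduction of Theorem~\ref{thm:lower} with $d=0$, so that there are no linear constraints. On tracks $3,\dots,\kappa$ use digits $0,\dots,b-1$, where now
\[
q=\lfloor(\Delta-1)/2\rfloor,\qquad c_i=\min\{2^{i-1},\lfloor W/W_0\rfloor\}\quad(i\in[q]),\qquad b=1+\sum_{i=1}^qc_i.
\]
A string of $q$ bits represents the digit equal to its sum weighted by the $c_i$. Every digit has such a code, and we fix one for use in (S2) and (S3). Where (S2) asks for equality, we copy bitwise.

A comparator has coefficients $c_1,\dots,c_q$ on both sides, and one extra output bit of coefficient $1$. The blocks force this extra bit and $e$ to be $1$. The comparator then expresses $\out_k\ge\inp_{k'}$ and has degree $2q+1\le\Delta$. The proofs of correctness and of the width bound are unchanged, and all weights are at most $W$.

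We have $b\ge q+1\ge3$ and $b\ge\min\{2^q,\lfloor W/W_0\rfloor\}$. Hence $\gamma^{\Omega(1)}\le b\le\gamma$. By the pigeonhole principle there are at least $b^{\kappa-3}/\kappa$ addresses. This is at least $2\gamma^{\varepsilon t}+2$ for suitable $\varepsilon$ and $t_0$.
\end{proof}

For constant weights $W\ge W_0$, the optimal dependence under the ETH is thus $2^{\Delta^{\Theta(\tw)}}$. Taking $t=t_0$, $W=W_0$ and $\Delta$ polynomial in the size of the formula also shows that \CS{} is NP-hard when both the treewidth and the weights are bounded by constants.

\section{Conclusion}

Under the ETH, the parameter dependence of \CS{} is $2^{\Theta(F(\Delta,\tw))}$ for all degrees $\Delta\ge5$ and all treewidths above an absolute constant. Only small parameter values remain open. Our gadget for ties has two vertices of degree $5$, and we do not know whether Theorem~\ref{thm:algo} is optimal for $\Delta\in\{3,4\}$. We also do not know the least possible $t_0$, or whether Theorem~\ref{thm:weights}(b) holds for weights in $\{-1,1\}$. Finally, it would be interesting to see whether counting antichains gives exact bounds for other problems with double-exponential dependence on treewidth.

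\end{document}
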